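# Misleading Convergence of the Bold Diagrammatic Expansion for the Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bold diagrammatic expansion expresses the self-energy of interacting fermions as a series in the exact Green's function. For more than a decade, simulations have indicated that this series can converge to a wrong answer for the Hubbard model. We prove that it does. The setting is the dilute, strongly attractive Hubbard model in any dimension, or equivalently the half-filled repulsive model in a nearly polarizing magnetic field. For interaction $U$ and density $n$ per spin, there is an asymptotically sharp threshold at the temperature $4Un$. The series converges on both sides of it, uniformly in the volume and down to arbitrarily low temperature. Its sum is the self-energy above the threshold and an unphysical branch below it. We compute this branch and the radius of convergence. We also show that below the threshold, self-consistent perturbation theory of high order has no solution near the exact one.

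---

Luttinger and Ward [1] proposed that the self-energy $\Sigma$ of a system of fermions is the sum of all skeleton diagrams built from the interacting Green's function $G$. This bold diagrammatic expansion is the original definition of the Luttinger-Ward (LW) functional, and it underlies conserving approximations [2] and bold diagrammatic Monte Carlo. For Euclidean lattice fields, Lin and Lindsey [3,4] constructed the functional by convex duality and proved that the bold series is its asymptotic expansion. Fermions lack this convexity, and they left the fermionic case open.

In that case something worse than divergence is believed to occur. Kozik, Ferrero and Georges [5] summed the series numerically, to at most eighth order, for several Hubbard models. It appeared to converge, but at strong coupling its limit was not $\Sigma$. This *misleading convergence* has been reproduced in zero-dimensional toy models [6,7]. It has also been derived for a frequency-local substitute for the series by Tarantino *et al.* [8], who considered the full series out of analytic reach. Later work has related it to divergences of the irreducible vertex [9,10], and has studied its detection and its effect on iterative schemes [11–14]. To our knowledge it has not been proved for the skeleton series of any Hubbard Hamiltonian. A proof must control all orders at a coupling so strong that the expansion gives the wrong result.

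In this Letter we give such a proof. The small parameter is the density of bound pairs. We vary the coupling over a complex disc, and attach a bath that compensates for the change so that $G$ stays fixed. The self-energy of this family of systems has the bold series as its Taylor series. A cluster expansion reduces the construction of the bath to one scalar equation with two relevant roots. The series always follows the smaller root, while at low temperature the physical system sits at the larger one.

On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge1$ and $L\ge3$, consider

$$
H=\sum_{i,j,\sigma}h_{i-j}\,c^\dagger_{i\sigma}c_{j\sigma}-\mu\sum_{i,\sigma}n_{i\sigma}-U\sum_i n_{i\uparrow}n_{i\downarrow}, \tag{1}
$$

where $h_j=-t\in\mathbb R$ for $|j|=1$ and $h_j=0$ otherwise. We take $U>0$ as the unit of energy. In the Gibbs state at inverse temperature $\beta$, let $n=\langle n_{0\uparrow}\rangle$ and $G_j(\tau)=\langle\mathcal T c_{j\uparrow}(\tau)c^\dagger_{0\uparrow}(0)\rangle$.

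A *kernel* is a $\beta$-antiperiodic function $f_j(\tau)$ that is integrable apart from a multiple of $\delta:=\delta_{j0}\delta(\tau)$. Products of kernels are space-time convolutions. The kernels form a commutative Banach algebra $\mathcal B$ with unit $\delta$ and norm

$$
\|f\|=\sum_{j\in\Lambda}\int_{-\beta/2}^{\beta/2}e^{|\tau|/20}\,|f_j(\tau)|\,d\tau . \tag{2}
$$

This norm bounds the Fourier transform at every momentum and Matsubara frequency. Let $g_a$ be the on-site kernel equal to $e^{-a\tau}/(1+e^{-\beta a})$ for $0<\tau<\beta$. Its transform is $1/(a-i\omega)$. We abbreviate $g_\pm=g_{\pm1/2}$.

With the sign convention of [3], the self-energy is defined by

$$
G^{-1}=A-\Sigma,\qquad A=\partial_\tau-\mu+h . \tag{3}
$$

Let $\Sigma^{(k)}[G]\in\mathcal B$ be the sum of the skeleton self-energy diagrams of order $k$, the first being the Hartree term. The bold series at coupling $\xi U$ is

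$$
\Sigma_{\rm bold}[G;\xi]=\sum_{k\ge1}\xi^k\,\Sigma^{(k)}[G],\qquad \Sigma_{\rm bold}[G]:=\Sigma_{\rm bold}[G;1]. \tag{4}
$$

The results depend on two dimensionless numbers,

$$
\varepsilon=n+\frac{t^2}{nU^2},\qquad \lambda=4\beta Un . \tag{5}
$$

Fix any $\eta\in(0,1)$. **Throughout, we assume that $\lambda\ge\eta$ and that $\varepsilon$ is sufficiently small, depending only on $d$ and $\eta$.** The letters $C,c$ denote positive constants with the same dependence. We write $o(x)$ for a number or kernel whose norm, divided by $x$, tends to zero with $\varepsilon$. All such estimates are uniform in $L$ and $\beta$.

**Theorem 1 (Misleading convergence).** *Suppose $|\lambda-1|\ge\eta$.*

*(a) The bold series converges geometrically: $\|\Sigma^{(k)}[G]\|\le Cn(1+cn)^{-k}$.*

*(b) If $\lambda<1$, then $\Sigma_{\rm bold}[G]=\Sigma$.*

*(c) If $\lambda>1$, let $\theta$ be the positive root of $1-\theta=e^{-\lambda\theta}$. Then $\theta\ge1-1/\lambda$, and*

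$$
\begin{aligned}
\Sigma&=n\,(\delta+g_-)+o(n),\\
\Sigma_{\rm bold}[G]&=n\,\big(\delta+(1-\theta)g_-+\theta g_+\big)+o(n).
\end{aligned} \tag{6}
$$

*In particular $\|\Sigma_{\rm bold}[G]-\Sigma\|\ge\theta n$.*

The error is of the same order as $\Sigma$ itself. To leading order, the series moves a fraction $\theta$ of the spectral weight of the self-energy from $-U/2$ to $+U/2$. The weights remain positive and their sum is unchanged, so at this order neither causality nor the high-frequency sum rule exposes the error.

Observables do expose it. The Galitskii-Migdal formula gives the double occupancy as $-(\Sigma G)_0(0^-)$. Since $G=g_++o(1)$ pointwise and $g_-g_+=g_--g_+$, the true value is $n+o(n)$, whereas the bold series gives $(1-\theta)n+o(n)$. At low temperature $\theta\to1$. Almost all particles are then paired, and the series reports that almost none are.

The next theorem shows that convergence slows down at the threshold and recovers beyond it, as was seen numerically in [5].

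**Theorem 2 (Radius of convergence).** *For $\eta\le\lambda\le1/\eta$, the radius of convergence of (4) in $\mathcal B$ is*

$$
1+\frac{I(\lambda)+o(1)}{\beta U},\qquad I(\lambda):=\lambda-1-\log\lambda . \tag{7}
$$

In practice $G$ is unknown, and one solves the Dyson equation with a truncated series. Below the threshold temperature this procedure cannot approach the exact solution.

**Theorem 3 (Failure of self-consistency).** *Suppose $\lambda\ge1+\eta$.*

*(a) There is a nonzero $\Delta\in\mathcal B$ such that the system with bare propagator $(A+\Delta)^{-1}$ and the same interaction has Green's function $G$ and self-energy $\Sigma_{\rm bold}[G]$.*

*(b) For every $N\ge Cn^{-1}\log(1/n)$, the equation*

$$
\widetilde\Sigma=\sum_{k=1}^N\Sigma^{(k)}\big[(A-\widetilde\Sigma)^{-1}\big] \tag{8}
$$

*has no solution with $\|\widetilde\Sigma-\Sigma\|\le cn$.*

By part (a), the wrong sum is a second branch of the non-perturbative self-energy functional. The system in question is defined in Eq. (10).

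The mechanism can be described informally. Suppose that at coupling $\xi$ near $1$ the density of thermal pairs is $ny$ instead of $n$. To keep $G$ fixed, the bath must supply the missing spectral weight $n(1-y)$. In doing so it raises the energy of a pair by $4n(1-y)$. Boltzmann's law then requires

$$
y\approx e^{\beta(\xi-1)-\lambda(1-y)} . \tag{9}
$$

At $\xi=1$ this is the equation for the extinction probability of a Poisson branching process with mean $\lambda$. The physical root is $y=1$. Continuation from $\xi=0$ selects the smallest root, which is $1-\theta$ when $\lambda>1$.

For even $L$, the substitution $c_{j\downarrow}\to(-1)^{|j|}c^\dagger_{j\downarrow}$ [15] turns (1) into the half-filled repulsive Hubbard model in a Zeeman field. It identifies the skeleton diagrams of the two models at each order $k\ge2$, and moves a constant between $A$ and the Hartree term. The three theorems therefore hold for this Mott insulator too, with $n$ the density of the minority spin.

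Our results do not cover the unpolarized half-filled point $n=1/2$, where most of the simulations in [5] were done, nor do they decide convergence exactly at the threshold. It would also be interesting to let $n\to0$ at fixed $t/U$, where the threshold should meet the regime of quantum degeneracy of the pairs.

&nbsp;

*Proof of Theorem 1:* We begin with the system coupled to a bath. Given $\Delta\in\mathcal B$ and $\xi\in\mathbb C$, let $\kappa$ be the coefficient of $\delta$ in $\Delta$, and put

$$
H_{\rm at}=\sum_i\big[(\kappa-\mu)(n_{i\uparrow}+n_{i\downarrow})-\xi n_{i\uparrow}n_{i\downarrow}\big],\qquad J=h\,\delta(\tau)+\Delta-\kappa\delta .
$$

With operators evolved by $H_{\rm at}$, define

$$
Z\langle X\rangle=\mathrm{Tr}\,e^{-\beta H_{\rm at}}\,\mathcal T\Big[X\exp\Big(-\sum_{i,j,\sigma}\int_0^\beta\!\!\int_0^\beta c^\dagger_{i\sigma}(\tau)J_{i-j}(\tau-\tau')c_{j\sigma}(\tau')\,d\tau\,d\tau'\Big)\Big], \tag{10}
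$$

where $Z$ is the value at $X=1$. In finite volume the series for the exponential converges absolutely, and (10) is entire in $(\Delta,\xi)$. Denote the resulting Green's function by $G_{\rm aux}$, and define $\Sigma_{\rm aux}$ by $G_{\rm aux}^{-1}=A+\Delta-\Sigma_{\rm aux}$. The physical system is $(\Delta,\xi)=(0,1)$.

We shall always have $-\mu=\frac12+o(1)$ and $\|\Delta\|=O(n)$. A Neumann series then shows that $G_0=(A+\Delta)^{-1}$ has norm $O(1)$. By Wick's theorem, the expansion of (10) in $\xi$ is the bare Feynman expansion with propagator $G_0$.

Set $\chi_j=n_{j\downarrow}c_{j\uparrow}$ and $F_j(\tau)=\langle\chi_j(\tau)\chi_0^\dagger(0)\rangle$. Contracting the two external fields, and using $\{\chi_0,\chi_0^\dagger\}=n_{0\downarrow}$, gives

$$
G_{\rm aux}=G_0+G_0QG_0,\qquad Q=\xi\big[F_0(0^+)+F_0(\beta^-)\big]\delta+\xi^2F . \tag{11}
$$

This holds order by order in $\xi$, and hence wherever $Z\neq0$. If $\|Q\|=O(n)$, it follows that $\Sigma_{\rm aux}=Q(\delta+G_0Q)^{-1}=Q+O(n^2)$.

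We need two estimates, whose proofs come last. Let $B=-2\mu-1$ be the energy of an isolated pair.

**Lemma 4 (Physical system).** *We have*

$$
\beta B=\log(1/n)+o(\lambda),\qquad \Sigma=n(\delta+g_-)+o(n). \tag{12}
$$

*In particular $B=o(1)$.*

In the presence of the bath, the effective energy of a pair will be

$$
E=E(\Delta,\xi):=B+1-\xi+2\int_{-\beta/2}^{\beta/2}e^{-|\tau|/2}\Delta_0(\tau)\,d\tau , \tag{13}
$$

where the integral includes the mass $\kappa$. Fix $K\ge1/\eta$, on which the estimates may now depend. Call $(\Delta,\xi)$ *admissible* if

$$
\|\Delta\|\le Kn,\qquad|\xi|\le1+Kn,\qquad \mathrm{Re}\,E\ge\bar E:=\frac nK+\frac1\beta\log\frac1{Kn}. \tag{14}
$$

**Proposition 5 (System with a bath).** *Near every admissible point, $Z\ne0$ and $\Sigma_{\rm aux}$ is holomorphic. Uniformly over admissible points,*

$$
\Sigma_{\rm aux}(\Delta,\xi)=e^{-\beta E}(\delta+g_-)+\mathcal M\Delta+o(n). \tag{15}
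$$

*Here $\mathcal Mf=\xi\,(\mathcal Lf)(0^+)\,\delta+\xi^2\mathcal Lf$, and $\mathcal Lf$ is the on-site kernel*

$$
(\mathcal Lf)(\tau)=e^{-E\tau}\int_0^{\beta-\tau}s\,e^{-s/2}f_0(-\tau-s)\,ds,\qquad0<\tau<\beta , \tag{16}
$$

*formed from the integrable part of $f$.*

The condition $G_{\rm aux}=G$ is equivalent to $\Delta=\Sigma_{\rm aux}(\Delta,\xi)-\Sigma$. We first solve this equation with the pair density $e^{-\beta E}$ frozen at a value $ny$, and then determine $y$.

Fix $\rho\in(0,1)$, and put $R_\pm=1+(I(\lambda)\pm\rho\lambda)/\beta$. Both are $1+O(n)$. For $|\xi|\le R_-$ and $|y|\le1/\lambda$, our approximate solution is

$$
\widehat D=n(1-y)\big[(\xi-1)\delta-g_-+\xi^2g_{3/2-\xi}\big]. \tag{17}
$$

Substitution in (13) gives

$$
E(\widehat D,\xi)=B+1-\xi+4n(1-y)\frac{\xi}{2-\xi}+o(n). \tag{18}
$$

Replacing $\xi/(2-\xi)$ by $1$ costs at most $Cn|1-\xi|$. Moreover,

$$
\mathrm{Re}(1-\xi)-Cn|1-\xi|=\tfrac12(1-|\xi|^2)+\tfrac12|1-\xi|^2-Cn|1-\xi|\ge1-R_--O(n^2).
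$$

Together with (12), this yields

$$
\beta\,\mathrm{Re}\,E(\widehat D,\xi)\ge\log(\lambda/n)+\rho\lambda-o(\lambda). \tag{19}
$$

Adding to $\widehat D$ a kernel $r$ with $\|r\|\le\rho n$ changes $\beta E$ by at most $\rho\lambda/2$. All the points $(\widehat D+r,\xi)$ are therefore admissible, for a $K$ depending only on $\eta$ and $\rho$. On them we define the holomorphic map

$$
\Psi(\Delta)=\Sigma_{\rm aux}(\Delta,\xi)-\Sigma+\big(ny-e^{-\beta E(\Delta,\xi)}\big)(\delta+g_-). \tag{20}
$$

The operator $\mathcal M$ is not small, but it is nearly nilpotent. Let $r^-$ be the restriction of $r$ to $-\beta/2<\tau<0$, and split the integral (16) at $\tau+s=\beta/2$. The part with $\tau+s<\beta/2$ depends only on $r^-$, contributes nothing to $(\mathcal Mr)^-$, and contributes at most $6\|r^-\|$ to $\|\mathcal Mr\|$. In the other part we have $|e^{-E\tau}|e^{-s/2}\le\sqrt{Kn}\,e^{-s/3}$, so its contribution is $o(\|r\|)$. Thus

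$$
\|\mathcal Mr\|_*\le\big(\tfrac1{10}+o(1)\big)\|r\|_*,\qquad\|r\|_*:=\|r\|+60\|r^-\| . \tag{21}
$$

Since $E=1-\xi+o(1)$ and $\int_0^\infty se^{-s}ds=1$, the same splitting gives $\mathcal L\widehat D=n(1-y)g_{3/2-\xi}+o(n)$, both in norm and at $\tau=0^+$. Equations (12) and (15) now imply

$$
\Psi(\widehat D+r)-\widehat D=\mathcal Mr+o(n).
$$

The left side therefore maps the ball $\|r\|_*\le\rho n$ into the ball of radius $\rho n/8$. By Cauchy's estimate it is a contraction on the ball of radius $\rho n/2$. So $\Psi$ has a unique fixed point $D(y,\xi)$ with $\|D-\widehat D\|_*\le\rho n$. This fixed point is holomorphic in $(y,\xi)$, and (21) gives $D=\widehat D+o(n)$.

It remains to solve

$$
y=n^{-1}\exp\big[-\beta E(D(y,\xi),\xi)\big]. \tag{22}
$$

By (19), the right side has modulus less than $1/\lambda$. Rouché's theorem gives exactly one root $y(\xi)$ in $|y|\le1/\lambda$. It is simple, and hence holomorphic in $\xi$. The kernel $\Delta(\xi):=D(y(\xi),\xi)$ is then holomorphic on $|\xi|\le R_-$, has norm $O(n)$, and satisfies $G_{\rm aux}(\Delta(\xi),\xi)=G$.

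We identify its Taylor series by adapting an argument of [3]. Every one-particle irreducible bare diagram arises in exactly one way by inserting Green's function diagrams into the lines of a skeleton [1,4]. For each $N$, this combinatorial fact says that

$$
\Sigma_{\rm aux}(\Delta,\xi)-\sum_{k=1}^N\xi^k\,\Sigma^{(k)}[G_{\rm aux}(\Delta,\xi)]=O(\xi^{N+1}).
$$

Each diagram is an integral of bounded propagators over a set of finite measure. The left side is thus jointly holomorphic near $(\Delta(0),0)$, and we may substitute $\Delta=\Delta(\xi)$. Since $N$ is arbitrary,

$$
\Sigma_{\rm bold}[G;\xi]=\Sigma+\Delta(\xi),\qquad|\xi|<R_- . \tag{23}
$$

Now suppose $|\lambda-1|\ge\eta$. Choose $\rho$, depending only on $\eta$, so that $I(\lambda)\ge2\rho\lambda$. Then $R_-\ge1+4\rho n$, and Cauchy's estimate proves (a).

For (b), Lemma 4 gives $y_0:=n^{-1}e^{-\beta B}=1+o(1)<1/\lambda$. At $(y,\xi)=(y_0,1)$ we have $\widehat D=o(n)$, so $\Delta=0$ lies in the ball of uniqueness. It is a fixed point of (20), and $y_0$ then solves (22). Hence $\Delta(1)=0$.

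For (c), Eqs. (12), (18) and (22) show that $y=y(1)$ satisfies

$$
y=e^{\lambda(y-1)+o(\lambda)}=e^{\lambda(y-1)}+o(1).
$$

The last step is uniform in $\lambda$, because $|e^{\lambda(y-1)}|\le e^{1-\lambda}$. The function $e^{\lambda(y-1)}$ maps the disc $|y|\le1/\lambda$ into itself, with derivative bounded by $e^{-I(1+\eta)}<1$. Its fixed point is real, so it equals $1-\theta$. Therefore $\theta\ge1-1/\lambda$ and $y(1)=1-\theta+o(1)$. By (17), $\Delta(1)=n\theta(g_+-g_-)+o(n)$. This proves (6), and the lower bound follows from $\|g_+-g_-\|\ge3$. Q.E.D.

&nbsp;

*Proof of Theorem 2:* Fix $\rho\le\eta/4$. The derivation of (23) did not use $|\lambda-1|\ge\eta$, so the radius is at least $R_-$.

Since $\lambda$ is now bounded, the computation leading to (19) gives $\beta\,\mathrm{Re}\,E\ge\log(1/n)-C$ on the larger domain $|\xi|\le R_+$, $|y|\le2/\lambda$. After increasing $K$, the construction of $D(y,\xi)$ extends to that domain.

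Suppose the radius exceeds $R_+$. Then $\Delta(\xi)=\Sigma_{\rm bold}[G;\xi]-\Sigma$ and $y(\xi)=n^{-1}e^{-\beta E(\Delta(\xi),\xi)}$ are holomorphic near $[0,R_+]$. On this interval $y>0$, because $G$ is real. The identity $\Delta(\xi)=D(y(\xi),\xi)$ continues analytically along $[R_-,R_+]$ for as long as $\lambda y<2$. While it holds, (12) and (18) give $\log y=\beta(\xi-1)+\lambda(y-1)+o(1)$, that is,

$$
I(\lambda y)=I(\lambda)-\beta(\xi-1)+o(1).
$$

The right side is at most $\frac14+o(1)<I(2)$, so $\lambda y$ never reaches $2$. At $\xi=R_+$ we obtain $I(\lambda y)=-\rho\lambda+o(1)<0$, which is impossible. The radius thus lies in $[R_-,R_+]$ for small $\varepsilon$, and $\rho$ was arbitrary. Q.E.D.

&nbsp;

*Proof of Theorem 3:* For (a), take $\Delta=\Delta(1)$.

For (b), the proofs of Theorem 1(a) and (c) used no property of $\Sigma$ other than (12). They apply to $\widetilde G=(A-\widetilde\Sigma)^{-1}$, with $\varepsilon+\|\widetilde\Sigma-\Sigma\|/n$ as the small parameter. Hence $\|\Sigma_{\rm bold}[\widetilde G]-\widetilde\Sigma\|\ge\theta n\ge\eta n/2$. If (8) held, this difference would equal the tail $\sum_{k>N}\Sigma^{(k)}[\widetilde G]$. The tail has norm at most $C(1+cn)^{-N}$, which is less than $\eta n/2$ for the stated $N$. Q.E.D.

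&nbsp;

*Proof of Lemma 4:* We call a doubly occupied site *paired*. Let $N_{\rm s}$ and $N_{\rm p}$ count the singly occupied and the paired sites, so that $H=H_{\rm hop}+\frac12(1+B)N_{\rm s}+BN_{\rm p}$.

The hopping term on a bond annihilates the empty bond. In each of its nonzero matrix elements, at least one of the two states has a singly occupied site on the bond. For small $t$, the Cauchy-Schwarz inequality therefore gives $H_{\rm hop}\ge-\frac14N_{\rm s}-Ct^2N_{\rm p}$.

Regard $p=|\Lambda|^{-1}\log\mathrm{Tr}\,e^{-\beta H}$ as a convex function of $u=-\beta B$. Its derivative at the actual value of $u$ is $n$. Peierls' inequality and the operator bound give

$$
\log(1+e^u)\le p(u)\le\log\big(1+2e^{u/2-\beta/4}+e^{u+C\beta t^2}\big).
$$

Put $u_0=\log n$, $\zeta=C\beta t^2+n=O(\varepsilon\lambda)$ and $w=\varepsilon^{1/3}\lambda$. Then $p(u_0-\zeta)\le\log(1+n)$, and so

$$
\begin{aligned}
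p(u_0+w)-p(u_0-\zeta)&\ge\int_0^w\frac{n\,ds}{n+e^{-s}}\ge nw(1+c\varepsilon^{1/3})>n(w+\zeta),\\
p(u_0-\zeta)-p(u_0-w)&\le n(1-e^{-w})\le nw(1-c\varepsilon^{1/3})<n(w-\zeta).
\end{aligned}
$$

By convexity, $p'(u_0-w)<n<p'(u_0+w)$. This is the first claim in (12).

For the second claim we use a space-time picture, which also applies when $\Delta\ne0$. Expand the exponential in (10), and take the trace in the occupation basis. A *configuration* consists of a history for each site on the time circle, together with a finite set of *lines*. Each line is a factor $-c^\dagger Jc$ that comes from $h$ (a hopping line) or from $\Delta$ (a bath line).

A *segment* is a maximal time interval during which a site is singly occupied. Each of the operators $c,c^\dagger,\chi,\chi^\dagger$ changes the parity of its site, so it sits at an end of exactly one segment. Segments and lines therefore alternate along closed *cycles*. In the numerator of $F_j(\tau)$ there is also one open *chain*, running from $(0,0)$ to $(j,\tau)$.

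In the physical system we bound the chain by the argument of Grover [16] (see also [17]). Fix a chain with $k$ lines and total segment length $S$, and sum over the rest of the configuration. Consider an interval of length $s$ between consecutive operators of the chain. During it, the chain occupies a set $X$ of sites with prescribed spins, and all other lines avoid $X$. The sum over those lines gives $e^{\mu|X|s}P_Xe^{-sH_{\Lambda\setminus X}}$, where $P_X$ projects onto the prescribed spins.

The Schatten norm of this operator with exponent $\beta/s$ is $e^{\mu|X|s}Z_{\Lambda\setminus X}^{s/\beta}$. We have $Z_{\Lambda\setminus X}\le Z$, since $H_{\Lambda\setminus X}$ is the compression of $H$ to the states with $X$ empty. By Hölder's inequality for traces, the chain contributes at most $|t|^ke^{\mu S}$ to $|F_j(\tau)|$. For $|\tau|\le\beta/2$ we have $S\ge|\tau|$ and $k\ge|j|$, and $e^{\mu S}\le e^{-|\tau|/4-S/5}$. Summing over chains gives

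$$
|F_j(\tau)|\le Ce^{-|\tau|/4}\sum_{k\ge|j|}(C|t|)^k\le Ce^{-|\tau|/4-|j|}. \tag{24}
$$

Next, $[H,\chi_j]=(1+\mu)\chi_j+tY_j$ with $Y_j$ bounded. Both $Y_j$ and $Y_j^\dagger$ annihilate the states in which $j$ and its neighbors are empty, so $\langle\{Y_j,Y_j^\dagger\}\rangle\le Cn$. The spectral representation and the Cauchy-Schwarz inequality give

$$
|\langle Y_j(\tau)\chi_0^\dagger\rangle|^2\le\langle\{Y_j,Y_j^\dagger\}\rangle\,\langle\{\chi_0,\chi_0^\dagger\}\rangle\le Cn^2,\qquad 0<\tau<\beta .
$$

Hence $(\partial_\tau-1-\mu)F=n\delta+O(|t|n)$ pointwise. As $|t|\le\sqrt n$, this yields $|F-ng_{-1-\mu}|\le Cn^{3/2}$.

The same difference obeys (24). The geometric mean of the two bounds, with weights $\frac34$ and $\frac14$, is $Cn^{9/8}e^{-|\tau|/16-|j|/4}$, which has norm $o(n)$. So $F=ng_-+o(n)$. Finally, $Q=n\delta+F$ in (11), and $\Sigma=Q+O(n^2)$. Q.E.D.

&nbsp;

*Proof of Proposition 5:* We use the configurations just described, and a polymer expansion on space-time blocks in the manner of [18,19]. The shortest cycles are summed first, with their signs, because they produce the energy shift in (13).

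Note that $\bar E=O(n\log(1/n))$ and $E=1-\xi+o(1)$. Since $|1-\xi|^2=2\,\mathrm{Re}(1-\xi)+|\xi|^2-1$, every admissible point satisfies

$$
\mathrm{Re}\,E>\sqrt n\qquad\text{or}\qquad|E|+|1-\xi|=o(1). \tag{25}
$$

*Step 1: the shortest cycles.* Cut the time circle into $\lceil\beta n\rceil$ intervals of equal length $\ell$, with time $0$ at the center of one of them. Then $1/(4K)\le n\ell\le1$. A *block* is a site together with one of these intervals.

Call a cycle *trivial* if it has one line and its segment contains no cut. The site is in the same state before and after such a segment. Erasing all trivial cycles leaves a *reduced configuration*. Outside its segments, the time circle of each site is divided by the cuts into *gaps*, each of them empty or paired.

The trivial cycles can be summed independently in each gap. Let $z_{\rm e}(u)$ and $z_{\rm p}(u)$ be the sums for an empty and a paired gap of length $u\le\ell$. Conditioning on the last cycle gives

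$$
z_\nu'(u)=-E_\nu z_\nu(u)+\int_0^ua_\nu(s)z_\nu(u-s)\,ds,\qquad z_\nu(0)=1,
$$

with

$$
\begin{aligned}
E_{\rm e}&=0, & a_{\rm e}(s)&=2\Delta_0(-s)\,e^{(\mu-\kappa)s},\\
E_{\rm p}&=B+2\kappa+1-\xi,\qquad & a_{\rm p}(s)&=-2\Delta_0(s)\,e^{(\mu-\kappa)s}.
\end{aligned}
$$

The factor $2$ counts spins. The signs differ because $c^\dagger$ acts first in an empty gap, whereas $c$ acts first in a paired gap.

Let $\alpha_\nu=\int_0^\beta a_\nu=O(n)$. Then $E_{\rm p}-\alpha_{\rm p}+\alpha_{\rm e}=E+o(n)$. We claim that

$$
e^{-\alpha_{\rm e}u}z_{\rm e}(u)=1+o(1),\qquad e^{-\alpha_{\rm e}u}z_{\rm p}(u)=e^{-Eu}+o(1)\,e^{-\bar Eu}. \tag{26}
$$

Set $m=0$ for an empty gap. For a paired gap, set $m=\sqrt n$ in the first case of (25), and $m=\bar E$ otherwise. Then $\mathrm{Re}\,E_\nu\ge m-Cn$, and Gronwall's inequality gives $|z_\nu(u)|\le Ce^{-mu}$. Rewrite the equation as

$$
z_\nu'+(E_\nu-\alpha_\nu)z_\nu=\varphi(u):=\int_0^\beta a_\nu(s)\big[z_\nu(u-s)\mathbf 1_{s<u}-z_\nu(u)\big]ds .
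$$

We always have $|\varphi|\le Cne^{-mu}$. By Duhamel's formula, $z_\nu$ differs from $e^{-(E_\nu-\alpha_\nu)u}$ by at most $Cnue^{-mu}$. This proves (26) when $m=\sqrt n$.

In the other cases $E_\nu=o(1)$, so $|z_\nu'|\le o(1)e^{-mu}$. It follows that $|\varphi|\le n\big(o(1)+Ce^{-u/4}\big)e^{-mu}$. Duhamel's formula and $n\ell\le1$ again give (26).

*Step 2: polymers.* Divide (10) by $z_{\rm e}(\ell)$ for every block. A block that is empty throughout then has weight one. Call the other blocks *active*.

In a reduced configuration, join two active blocks if they meet the same nonempty stretch of a site's history, or if they meet segments of the same cycle or chain. A *polymer* $\omega$ is a connected component, together with the configuration on it. Reduced configurations correspond to families of polymers with disjoint sets of blocks.

The weights factorize over polymers, fermionic signs included. Indeed, each line is even, and so is the pair $\chi,\chi^\dagger$. On a site shared by several polymers, each of them acts during time intervals that begin and end in the empty state. These intervals contain an even number of operators, so disentangling the polymers produces no sign.

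Let $|\omega|$ be the number of blocks plus the number of segments of $\omega$. Let $S$ and $P$ be its total singly occupied time and total paired time. Define

$$
W^0=\pm\prod_{\rm lines}J\cdot e^{-S/2-EP},\qquad\overline W=\prod_{\rm lines}|J|\cdot e^{-S/3-\bar EP},
$$

where the sign is that of the reduced configuration.

Apart from its sign and lines, the exact weight $W$ has a factor (26) for each gap and a factor $1+o(1)$ for each block. For each segment of length $s$ it has a factor $e^{(\mu-\kappa-\alpha_{\rm e})s}=e^{-s/2}+o(1)e^{-s/3}$. There are at most $2|\omega|$ factors in all, so

$$
|W-W^0|\le\big(e^{o(1)|\omega|}-1\big)\overline W . \tag{27}
$$

*Step 3: sums over polymers.* Put $b=1/(16K^2)$. Sums over polymers include integration over times. For a chain whose successive lines have types $J_1,\dots,J_k$, let

$$
\Gamma=\bar g\,|J_1|\,\bar g\cdots|J_k|\,\bar g .
$$

Here the product is periodic convolution, $\bar g=Ce^{-|\tau|/5}\delta_{j0}$ for $|\tau|\le\beta/2$, and $|J_i|$ includes both orientations of the line. The norm and the supremum of $\Gamma$ are at most $C^{k+1}$ times a factor $|t|$ for each hopping line and a factor $n$ for each bath line. We claim the following bounds on the sum of $\overline We^{b|\omega|}$.

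(i) Over chain-free polymers containing a given block, the sum is $o(1)$.

(ii) Over polymers with a chain of the given type ending at $(j,\tau)$, it is at most $\Gamma_j(\tau)$. Over those that also contain a cycle, it is at most $o(1)\Gamma_j(\tau)$.

(iii) Both bounds in (ii) gain a factor $Kn$ if the chain has no bath line, or if the sum is restricted to $P+S\ge\beta$.

A nonempty site with no operators is a polymer by itself. It contributes $O(n)$ to (i), so we may set these polymers aside.

For each segment, record the number $q\ge0$ of blocks met by the paired stretch that follows it, with $q=0$ if there is none. Call a cycle or chain $\gamma$ with these numbers an *object*. Its blocks are those met by its segments and by these stretches. Its size $|\gamma|$, defined like $|\omega|$, is at most $\sum(3+s/\ell+q)$, summed over its segments. A polymer is determined by its objects, and they are connected through shared blocks.

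To each bath line of a cycle, assign the shorter *arc* of the time circle between its ends. Let $V(\gamma)$ be the total length of the arcs of a cycle, put $V(\gamma)=0$ for the chain, and let $V=\sum_\gamma V(\gamma)$. Write $E'=\bar E-n/K$, so that $E'=o(1)$ and $e^{-\beta E'}=Kn$. Since $nP/K\ge4b\sum(q-2)$,

$$
\begin{gathered}
\overline We^{b|\omega|}\le e^{-E'(P+S+V)}\prod_\gamma v(\gamma)e^{b|\gamma|},\\
v(\gamma):=e^{V(\gamma)/40}\prod_{\rm lines}|J|\prod_{\rm segments}e^{-s/4-4b(q-2)} .
\end{gathered} \tag{28}
$$

Call a cycle *marked* if one of its arcs contains time $0$. Put $v'=v/n$ for marked cycles and $v'=v$ for the others. We estimate the sum of $v'e^{2b|\gamma|}$ over cycles containing a given block. In this sum each segment carries a factor at most $Ce^{-s/5-bq}$, even after multiplication by a fixed polynomial in $s$ and $q$.

For an unmarked cycle with $k\ge2$ lines, root it at a segment that meets the block, directly or through its paired stretch. That segment starts in a time window of length at most $s+(q+2)\ell$. Integrate over its starting time, over the displacement of each line, and over all segment lengths but one, which the others determine. The result is at most $\ell\,C^k(|t|+n)^k$.

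For a marked cycle with $k\ge2$ lines, the window can be replaced by a set of length $V(\gamma)$. The unused half of the weight in (2) absorbs this factor. At least one line is a bath line, so after division by $n$ the result is at most $C^k(|t|+n)^{k-1}$.

A nontrivial cycle with one line has a bath line, and its segment contains a cut. The window then has length at most $s(s/\ell+q+3)$, so the unmarked cycles of this kind contribute $O(n)$. For a marked one $s\ge\ell/2$, because either the segment is the arc and contains time $0$, or $s\ge\beta/2$. These contribute $O(e^{-c\ell})$.

Altogether the sum over cycles is at most

$$
\epsilon_1:=C\big[(|t|+n)^2/n+|t|+n\big]=o(1).
$$

Now consider unordered families of cycles that are connected through shared blocks to a given set of $M$ blocks. Their total weight $\sum\prod v'e^{b|\gamma|}$ is at most $e^{\epsilon_1M}$. This follows by induction on the depth of a spanning forest. The descendants of a first-generation cycle $\gamma$ contribute at most $e^{\epsilon_1|\gamma|}\le e^{b|\gamma|}$, and the sum over the first generation exponentiates. The nonempty families contribute at most $e^{\epsilon_1M}-1\le o(1)e^{bM}$.

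Apply this bound to the blocks of a root cycle to obtain (i), and to the blocks of the chain to obtain (ii). Both conclusions hold with $v'$ in place of $v$ and without the first factor in (28).

A polymer therefore gains a factor $n$ if it has a marked cycle, and a factor $Kn$ if $P+S+V\ge\beta$. To finish (iii), suppose that the chain has no bath line and that no cycle is marked. The number of down-spin particles in $\omega$ changes only at the ends of bath lines, and by opposite amounts at the two ends. It is thus constant on the complement of the arcs. This complement contains time $0$, when $\chi_0^\dagger$ requires a down-spin particle. So some site is occupied at every time outside the arcs, and $P+S+V\ge\beta$.

*Step 4: the leading terms.* For a set $X$ of blocks, let $Z(X)$ be the total weight of the families of disjoint chain-free polymers in $X$. For a block $x\in X$,

$$
Z(X)=Z(X\setminus x)+\sum_{\omega\ni x,\ \omega\subset X}W(\omega)\,Z(X\setminus\omega).
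$$

By (27), (i) and induction on $|X|$, as in [20], we have $Z(X)\ne0$ and $Z(X)/Z(X\setminus x)=1+o(1)$ uniformly. The inductive step uses $|Z(X\setminus\omega)/Z(X\setminus x)|\le e^{b|\omega|/2}$.

In particular $Z\ne0$, and deleting the blocks of $\omega$ changes $Z$ by a relative amount at most $e^{o(1)|\omega|}-1$. With (27), this gives

$$
F_j(\tau)=\sum_\omega\big[W^0+o(1)\,\overline We^{b|\omega|}\big],
$$

where the sum runs over polymers containing the chain.

We discard terms that are $o(n)$ both in norm and pointwise. By (ii) and (iii), the whole sum of $\overline We^{b|\omega|}$ is $O(n)$, and polymers containing a cycle contribute $o(n)$. Chains with a hopping line, or with at least two lines, contribute $O(n|t|+n^2)$. Only $W^0$ remains, for a chain alone with either no line or one bath line.

If there is no line, the origin is paired on $(0,\tau)$ and singly occupied on $(\tau,\beta)$. The weight is $e^{-E\tau-(\beta-\tau)/2}$.

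If there is one bath line, then by (iii) we may assume that each site is empty at some time. Since $\chi^\dagger$ is followed by a paired state and $\chi$ is preceded by one, both segments must lie at the origin. The history there is forced. A down-spin particle enters at time $-s_1$, the site is paired on $(0,\tau)$, and the particle leaves at time $\tau+s_2$. Time ordering cancels the minus sign of the line, and $\langle0|c_\downarrow\chi\chi^\dagger c_\downarrow^\dagger|0\rangle=1$. The weight is therefore

$$
e^{-E\tau-(s_1+s_2)/2}\,\Delta_0(-\tau-s_1-s_2).
$$

Its integral over $s_1+s_2<\beta-\tau$ is $(\mathcal L\Delta)(\tau)$. We have shown that, in norm and pointwise,

$$
F_j(\tau)=\delta_{j0}\Big[e^{-E\tau-(\beta-\tau)/2}+(\mathcal L\Delta)(\tau)\Big]+o(n),\qquad0<\tau<\beta . \tag{29}
$$

In the first case of (25), both $e^{-\beta E}$ and the first term of (29) are $o(n)$. In the second case, $|e^{-\beta E}|\le Kn$ and $E=o(1)$. In either case the first term equals $e^{-\beta E}g_-+o(n)$, and $(\xi-1)e^{-\beta E}=o(n)$.

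Inserting (29) in (11) shows that $Q$ equals the right side of (15) and has norm $O(n)$. Hence $\delta+G_0Q$ is invertible, $\Sigma_{\rm aux}$ is holomorphic near the given point, and $\Sigma_{\rm aux}=Q+O(n^2)$. Q.E.D.

---

[1] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960).

[2] G. Baym, Phys. Rev. **127**, 1391 (1962).

[3] L. Lin and M. Lindsey, Proc. Natl. Acad. Sci. USA **115**, 2282 (2018); arXiv:1711.07191.

[4] L. Lin and M. Lindsey, *Bold Feynman diagrams and the Luttinger-Ward formalism via Gibbs measures*, Parts I and II, arXiv:1809.02900 and arXiv:1809.02901.

[5] E. Kozik, M. Ferrero, and A. Georges, Phys. Rev. Lett. **114**, 156402 (2015).

[6] R. Rossi and F. Werner, J. Phys. A **48**, 485202 (2015).

[7] A. Stan, P. Romaniello, S. Rigamonti, L. Reining, and J. A. Berger, New J. Phys. **17**, 093045 (2015).

[8] W. Tarantino, P. Romaniello, J. A. Berger, and L. Reining, Phys. Rev. B **96**, 045124 (2017).

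[9] O. Gunnarsson, G. Rohringer, T. Schäfer, G. Sangiovanni, and A. Toschi, Phys. Rev. Lett. **119**, 056402 (2017).

[10] H. Eßl, M. Reitner, G. Sangiovanni, and A. Toschi, Phys. Rev. Research **6**, 033061 (2024).

[11] R. Rossi, F. Werner, N. Prokof'ev, and B. Svistunov, Phys. Rev. B **93**, 161102(R) (2016).

[12] K. Van Houcke, E. Kozik, R. Rossi, Y. Deng, and F. Werner, SciPost Phys. **16**, 133 (2024).

[13] A. J. Kim and E. Kozik, arXiv:2212.14768.

[14] H. Eßl, M. Reitner, E. Kozik, and A. Toschi, arXiv:2502.01420.

[15] H. Shiba, Prog. Theor. Phys. **48**, 2171 (1972).

[16] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[17] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[18] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).

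[19] N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[20] C. Gruber and H. Kunz, Commun. Math. Phys. **22**, 133 (1971).
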